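\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wind}{\mathrm{wind}}
\newcommand{\solve}{\mathsf{solve}}

\title{A Short Proof of the Approximation Scheme\\
for Independent Set of Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Adamaszek,
Har-Peled and Wiese that a maximum weight independent set of $m$ simple
polygons, with $n$ vertices in total, can be $(1-\eps)$-approximated in
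$2^{\poly(\log m,1/\eps)}\,n\log n$ time. The main step is an analogue of
the fundamental cycle lemma of Lipton and Tarjan: in a connected
intersection graph of polygons, the neighborhoods of two shortest paths
form a balanced separator. This follows by adding up winding numbers over
a triangulation. The rest is breadth-first search and one union bound.
The proof uses no cuttings, Voronoi diagrams, flows or linear programs,
and it assumes no separator theorem. It also yields the scheme of the same
authors for sparse subsets of polygons, under weaker assumptions.
\end{abstract}

\section{Introduction}

The input to the \emph{Independent Set of Polygons} problem is a set $\PP$
of $m$ simple polygons, with $n$ vertices in total, and a weight
$w(\sigma)>0$ for each $\sigma\in\PP$. Polygons are open sets, and a subset
of $\PP$ is \emph{independent} if its members are pairwise disjoint. One
wants the heaviest such subset. Equivalently, one wants a maximum weight
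independent set in the \emph{intersection graph} $G$, whose vertices are
the polygons and whose edges are the intersecting pairs.

Adamaszek, Har-Peled and Wiese \cite{AHW19} showed that this problem has a
quasi-polynomial time approximation scheme (QPTAS). We know of three
proofs, which are summarized in Figure~\ref{fig:proofs}.

\paragraph{Cuttings.}
The original algorithm guesses a closed curve that splits the optimal
solution evenly and destroys little of it, and then recurses on both
sides. To obtain the curve, one decomposes the plane into corridors using
a medial axis, builds a cutting by an exponential decay lemma, and applies
Miller's cycle separator theorem \cite{Mil86} to the cutting. One then
shows that the curve has a short encoding.

\paragraph{Voronoi separators.}
Pilipczuk, van Leeuwen and Wiese \cite{PLW20} recast this argument for
connected subgraphs of a planar graph, and replaced exponential decay by a
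direct calculation. Their proof relies on the analysis, by Marx and
Pilipczuk \cite{MP15}, of the branching points and separators of Voronoi
diagrams in planar graphs.

\paragraph{Flows and linear programming.}
Recently, Bonnet and Chang \cite{BC26} gave a QPTAS for every hereditary
class of graphs with balanced separators of size $O(|E|^b)$, where $b<1$.
This is a much more general result, and it applies to polygons through the
separator theorem for string graphs \cite{Mat14}. Their proof combines the
Leighton--Rao flow--cut theorem, an embedding of expanders, a relaxation of
Sherali--Adams type, and the ellipsoid method.

\paragraph{The challenge.}
Each of these proofs has to separate the instance while losing little of
an optimal solution that it does not know. The first two construct a
separator from that solution, and work to make its description short. The
third replaces the solution by a fractional one, and works to round it.

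\begin{figure}[t]
\centering\small
\begin{tabular}{|l|l|}
\hline
Proof & Main tools\\
\hline\hline
\cite{AHW19} & corridor decompositions, cuttings, planar cycle separators\\
\hline
\cite{PLW20} & Voronoi diagrams in planar graphs, their separators, sampling\\
\hline
\cite{BC26} & string graph separators, flows, expanders, Sherali--Adams, ellipsoid\\
\hline
Here & winding numbers, breadth-first search, a union bound\\
\hline
\end{tabular}
\caption{Proofs of the QPTAS for polygons.}
\label{fig:proofs}
\end{figure}

\subsection{Our results}

We reprove the main theorem of \cite{AHW19} (Theorem~2.4 in the arXiv
version) in full, for arbitrary simple polygons and arbitrary positive
weights. The algorithm is deterministic, and its running time is
\[
  2^{O(\eps^{-2}\log^5 m)}+O(mn\log n).
\]
The second term pays for computing $G$, after which the polygons are not
used again. The gain is in simplicity and not in speed: the polynomial in
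the exponent is unspecified in the original statement, but the original
proof gives a smaller one than ours.

We also deduce the QPTAS of \cite{AHW19} for sparse subsets of unweighted
polygons. We do not need its assumptions that two boundaries meet $O(1)$
times and that no polygon contains another.

\subsection{Technical contribution}

\paragraph{Two paths.}
Lipton and Tarjan \cite{LT79} showed that in a planar graph with a rooted
spanning tree, some two root paths form a balanced separator. We show the
same for intersection graphs of connected regions, provided that the
neighbors of the paths are removed too (Lemma~\ref{lem:paths}). To our
knowledge this lemma is new. Versions for unit disk graphs are due to Yan,
Xiang and Dragan \cite{YXD12} and to Harb, Huang and Zheng \cite{HHZ24}. The
proof joins all vertices of a triangulation to a base point and sums over
the faces. This is a familiar device in topology, used for example in
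Gromov's overlap theorem \cite{Gro10}.

\paragraph{Making the paths cheap.}
The other ingredients are known. Deleting breadth-first layers, as in
\cite{LT79,Bak94}, makes the two paths short. Filtser, Karol, Le and Lehner
\cite{FKLL26} recently built separators of a similar form, by a different
and more involved argument, for all graphs excluding an induced minor.
Next, guessing a few polygons of the optimal solution makes every remaining
neighborhood cheap. We take this step from Chudnovsky, Pilipczuk, Pilipczuk
and Thomass\'e \cite{CPPT24}. The outer recursion on cheap balanced cuts is
that of \cite{AHW19}. As in \cite{BC26}, we measure balance by the number of
input objects, so the algorithm can check it.

\paragraph{Paper organization.}
Section~\ref{sec:qptas} describes and analyzes the algorithm, assuming one
lemma on cuts. That lemma is proved in
Sections~\ref{sec:paths}--\ref{sec:cheap}. Sparse subsets are treated in
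Section~\ref{sec:sparse}, and Section~\ref{sec:concl} has closing remarks.

\section{A QPTAS from cheap balanced cuts}
\label{sec:qptas}

A \emph{region} is a nonempty connected open subset of the plane. Except
when computing $G$, we use only that the members of $\PP$ are regions.

For $X\subseteq\PP$, let $\opt(X)$ be the maximum weight of an independent
subset of $X$. The \emph{components} of $X$ are the vertex sets of the
connected components of $G[X]$, and $X$ is \emph{connected} if it has
exactly one. For $A\subseteq X$, let $N_X[A]$ consist of $A$ and all its
neighbors in $G[X]$, and let $N_X(A)=N_X[A]\setminus A$. A set
$Z\subseteq X$ is a \emph{balanced cut} of $X$ if every component of
$X\setminus Z$ has at most $\frac23|X|$ members.

Given a connected set $Y$ and a root $\rho\in Y$, the \emph{depth} of a
member of $Y$ is its distance from $\rho$ in $G[Y]$. Grouping the members by
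their depth modulo an integer $k\ge1$ partitions $Y$ into $k$ possibly empty
sets. We call each of them a \emph{$k$-class} of $Y$.

Assume that $m\ge2$ and $0<\eps<1$, and put
\[
  h=\lceil\log_{3/2}m\rceil,\qquad
  k=\lceil 4h/\eps\rceil,\qquad
  t=\lceil k^2\ln m\rceil .
\]

\begin{defn}
A \emph{candidate} for $X$ is a set of the form
\[
  Z=N_X(S)\cup L\cup N_X[D],
\]
where $S,D\subseteq X$, $|S|\le t$, $|D|\le 2k+2$, and $L$ is either empty or
a $k$-class, for some root, of a component of $X\setminus N_X(S)$.
\end{defn}

\begin{lemma}\label{lem:cut}
Let $X\subseteq\PP$ with $|X|\ge2$, and let $I\subseteq X$ be a nonempty
independent set. Then some candidate $Z$ for $X$ is a balanced cut of $X$
and satisfies $w(I\cap Z)\le\frac4k\,w(I)$.
\end{lemma}

We prove the lemma in Section~\ref{sec:cheap}. The algorithm calls the
following procedure on $\PP$.

\begin{quote}
$\solve(X)$: If $|X|\le1$, return $X$. Otherwise, for every candidate $Z$
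that is a balanced cut of $X$, form the union of the sets $\solve(C)$ over
the components $C$ of $X\setminus Z$. Return the heaviest of these unions.
\end{quote}

By Lemma~\ref{lem:cut}, at least one union is formed. No edge joins two
different components, so the output is independent.

\paragraph{Running time.}
Given $S$, a $k$-class is determined by its root and a residue. Hence there
are at most $(m+1)^{t+2k+2}(mk+1)=m^{O(k^2\log m)}$ candidates. Each is
computed and tested for balance in polynomial time, and causes at most $m$
recursive calls. The recursion has depth at most $h$, so it takes
$m^{O(hk^2\log m)}=2^{O(\eps^{-2}\log^5m)}$ time in total.

It remains to compute $G$. Two polygons with $\nu$ vertices in total can be
tested for intersection in $O(\nu\log\nu)$ time, even if their boundaries
touch. First triangulate both, in $O(\nu\log\nu)$ time \cite{GJPT78}. A
nonempty open set is not covered by finitely many diagonals, so the
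polygons are disjoint if and only if the $O(\nu)$ open triangles are
pairwise disjoint. The standard sweep of Shamos and Hoey \cite{SH76} decides
this in $O(\nu\log\nu)$ time. (It keeps the triangles that meet a moving
vertical line in vertical order, handles removals before insertions in case
of ties, tests each pair that becomes adjacent, and stops at the first
intersection.) Each polygon belongs to $m-1$ pairs, so computing $G$ takes
$O(mn\log n)$ time.

\paragraph{Approximation ratio.}
We show by induction on $j\ge0$ that
\[
  w(\solve(X))\ge(1-4/k)^j\,\opt(X)
  \qquad\text{whenever } |X|\le(3/2)^j .
\]
This is clear if $|X|\le1$, which covers $j=0$. Otherwise, let $I$ be an
optimal solution for $X$, and let $Z$ be the cut given by
Lemma~\ref{lem:cut}. Every component $C$ of $X\setminus Z$ has
$|C|\le(3/2)^{j-1}$ and $\opt(C)\ge w(I\cap C)$. Therefore
\[
  w(\solve(X))\ \ge\ \sum_C w(\solve(C))
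  \ \ge\ (1-4/k)^{j-1}\,w(I\setminus Z)
  \ \ge\ (1-4/k)^{j}\,w(I).
\]
For $X=\PP$ and $j=h$, the ratio is $(1-4/k)^h\ge1-4h/k\ge1-\eps$. This
proves the main theorem.

\begin{theorem}\label{thm:main}
Given a set $\PP$ of $m$ weighted simple polygons with $n$ vertices in
total, and $0<\eps<1$, an independent subset of weight at least
$(1-\eps)\,\opt(\PP)$ can be computed deterministically in time
\[
  2^{O(\eps^{-2}\log^5m)}+O(mn\log n)
  \ \le\ 2^{\poly(\log m,1/\eps)}\,n\log n .
\]
For $m$ arbitrary weighted regions, given by their intersection graph, the
same guarantee is achieved in time $2^{O(\eps^{-2}\log^5m)}$.
\end{theorem}

\section{Paths, layers and sampling}

We prove Lemma~\ref{lem:cut} in three steps. We find a balanced cut made of
the neighborhoods of two paths, we shorten the paths, and we make their
neighborhoods cheap.

\subsection{Separating by two paths}
\label{sec:paths}

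For a closed curve $\Gamma$ and a point $z$ not on it, the \emph{winding
number} $\wind(\Gamma,z)$ is the total signed angle that $\Gamma$ sweeps
around $z$, divided by $2\pi$. As a function of $z$, it is constant on every
connected set that avoids $\Gamma$. If $\Gamma$ is simple and
counterclockwise, it equals $1$ inside $\Gamma$ and $0$ outside.

\begin{lemma}\label{lem:paths}
Let $Y$ be a connected set of regions, and let $\rho\in Y$. For each
$\sigma\in Y$, let $P_\sigma$ be the vertex set of a path from $\rho$ to
$\sigma$ in $G[Y]$. Then $N_Y[P_\sigma\cup P_\tau]$ is a balanced cut of $Y$
for some $\sigma,\tau\in Y$, not necessarily distinct.
\end{lemma}

\begin{proof}
We first draw $Y$ in a triangulation. Mark three points in every region, and
one point in every nonempty intersection of two regions. Inside each region,
draw a polygonal path (which may cross itself) through all the marked points
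that the region contains, and call it the \emph{string} of the region. Two
strings meet exactly when their regions do. Placing vertices at all
endpoints, bends and crossings turns the union of the strings into a plane
graph with at least three vertices, in which every string is a connected
subgraph. Add edges, not necessarily straight, until a maximal plane graph
$H$ on the same vertices is reached. Every face of $H$, including the outer
one, is bounded by a triangle.

Fix a point $o$ on the string of $\rho$. For each vertex $p$ of $H$, choose a
region $\sigma(p)$ whose string contains $p$. Choose also a curve $\gamma_p$
from $o$ to $p$ inside the union of the strings of $P_{\sigma(p)}$. For a
directed edge $pq$ of $H$, let $\Gamma_{pq}$ be the closed curve that follows
$\gamma_p$, then the edge $pq$, and then $\gamma_q$ backwards.

Suppose that the lemma is false. Then, for every edge $pq$, the set
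$Y\setminus N_Y[P_{\sigma(p)}\cup P_{\sigma(q)}]$ has a unique component
$K_{pq}=K_{qp}$ with more than $\frac23|Y|$ members. The strings of $K_{pq}$
avoid $\gamma_p$ and $\gamma_q$. In particular they avoid $p$ and $q$, and,
being subgraphs of $H$, they avoid the edge $pq$. Their union is thus a
connected set disjoint from $\Gamma_{pq}$. Let $f(p,q)$ be the winding number
of $\Gamma_{pq}$ around any point of this union. Reversing the curve gives
$f(q,p)=-f(p,q)$.

Consider a face of $H$, and let $T=pqr$ be its bounding triangle, oriented
counterclockwise. Each of $K_{pq}$, $K_{qr}$ and $K_{rp}$ misses fewer than
$|Y|/3$ regions, so some region belongs to all three. Let $z$ be a point on
its string. The curves $\Gamma_{pq},\Gamma_{qr},\Gamma_{rp}$ avoid $z$.
Together they traverse $T$ once, and each of $\gamma_p,\gamma_q,\gamma_r$ once
in each direction. Hence
\begin{equation}\label{eq:face}
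  f(p,q)+f(q,r)+f(r,p)=\wind(T,z)=
  \begin{cases}
    0&\text{for a bounded face,}\\
    1&\text{for the outer face.}
  \end{cases}
\end{equation}
The last equality holds because $z$ lies on the drawing of $H$ but not on
$T$, so $z$ and the face are on opposite sides of $T$.

Now sum \eqref{eq:face} over the bounded faces. Every edge that is not on the
outer triangle occurs once in each direction, and cancels. What remains is
the left side of \eqref{eq:face} for the outer face. Thus $1=0$, a
contradiction.
\end{proof}

\subsection{Shortening the paths}

\begin{lemma}\label{lem:layers}
Let $Y$ be a connected set of regions, let $k\ge1$ be any integer, and let
$L$ be a $k$-class of $Y$. Then there is a set $D\subseteq Y$ with
$|D|\le2k+2$ such that $L\cup N_Y[D]$ is a balanced cut of $Y$.
\end{lemma}

\begin{proof}
If $L$ is a balanced cut, take $D=\emptyset$. Otherwise, let $C$ be the
component of $Y\setminus L$ with more than $\frac23|Y|$ members. The depths of
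adjacent regions differ by at most one, so the depths occurring in $C$ form
an interval of integers. This interval misses a residue modulo $k$, so it
lies strictly between $j$ and $j+k$ for some integer $j$.

Apply Lemma~\ref{lem:paths} to shortest paths from the root that defines $L$.
Let $D$ consist of the members of the resulting set $P_\sigma\cup P_\tau$ whose
depth is in $[j,j+k]$. Each path has at most one member of each depth, so
$|D|\le2k+2$. The other members of the paths are neither in $C$ nor adjacent
to it, so $C\setminus N_Y[D]$ avoids the balanced cut
$N_Y[P_\sigma\cup P_\tau]$. A component of $Y\setminus(L\cup N_Y[D])$ is either
contained in $C\setminus N_Y[D]$ or disjoint from $C$. In both cases it has at
most $\frac23|Y|$ members.
\end{proof}

\subsection{Sampling, and the existence of a cheap balanced cut}
\label{sec:cheap}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $W=w(I)$, and call $\sigma\in X$ \emph{heavy} if
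$w(I\cap N_X[\{\sigma\}])>W/k^2$. Draw $t$ members of $I$ independently, with
probabilities proportional to their weights, and let $S$ be the set drawn. A
fixed heavy region lies outside $N_X[S]$ with probability at most
$(1-1/k^2)^t<e^{-t/k^2}\le1/m$. By the union bound, we can fix $S\subseteq I$
with $|S|\le t$ such that $N_X[S]$ contains every heavy region.

Since $I$ is independent, $N_X(S)$ is disjoint from $I$. So if $N_X(S)$ is a
balanced cut, we are done, with $L=D=\emptyset$. Otherwise, let $Y$ be the
component of $X\setminus N_X(S)$ with $|Y|>\frac23|X|>1$. Each member of $S$
forms a component of $X\setminus N_X(S)$ by itself. Hence $Y$ is disjoint from
$N_X[S]$, and contains no heavy region.

Root $Y$ arbitrarily. Its $k$-classes partition it, so one of them, $L$, has
$w(I\cap L)\le W/k$. Let $D\subseteq Y$ be given by Lemma~\ref{lem:layers}, and
consider the candidate $Z=N_X(S)\cup L\cup N_X[D]$. A component of
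$X\setminus Z$ is either contained in $Y\setminus(L\cup N_Y[D])$ or disjoint
from $Y$, so $Z$ is a balanced cut of $X$. No member of $D$ is heavy, and
$k\ge2$, so
\[
  w(I\cap Z)\ \le\ 0+\frac Wk+(2k+2)\frac W{k^2}\ \le\ \frac{4W}k.
  \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Nothing below is needed
for it.

\subsection{Extension: sparse subsets of polygons}
\label{sec:sparse}

Now let the polygons be unweighted. Fix a property of graphs, and call
$X\subseteq\PP$ \emph{feasible} if $G[X]$ has it. Following
\cite[Section~3.4]{AHW19}, we assume that the property is
\begin{itemize}
\item[(A)] \emph{hereditary}: subsets of feasible sets are feasible;
\item[(B)] \emph{mergeable}: the union of two feasible sets is feasible if no
  polygon of one meets a polygon of the other;
\item[(C)] \emph{sparse}: there are constants $c>0$ and $0<\delta\le1$ such
  that $G[X]$ has at most $c|X|^{2-\delta}$ edges for every feasible $X$;
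\item[(D)] \emph{checkable}: the feasibility of $X$ can be decided in
  $2^{|X|^{O(1)}}$ time.
\end{itemize}
Requiring $\delta\le1$ loses no generality. We break an optimal solution into
small pieces, as in \cite{LT80}. We then treat each possible piece as a single
region, which is the ``blob graph'' reduction of \cite{GLPPR21}.

\begin{lemma}\label{lem:pieces}
For $0<\eps<1$ there is an integer $b=O(\eps^{-3/\delta})$ such that, from any
feasible set $F$, one can delete at most $\eps|F|$ polygons and leave only
components with at most $b$ members.
\end{lemma}

\begin{proof}
Consider $X\subseteq F$ with $s\ge1$ members, and put $\Delta=s^{1-2\delta/3}$.
By (A) and (C), at most $2cs^{1-\delta/3}$ vertices of $G[X]$ have degree
larger than $\Delta$. Delete them. If a component $Y$ with more than
$\frac23s$ members remains, apply Lemma~\ref{lem:layers} to it, with
$k=\lceil s^{\delta/3}\rceil$ and a smallest $k$-class. The resulting cut has
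at most $s/k+(2k+2)(\Delta+1)$ members. Altogether, $X$ has a balanced cut of
size $O(s^{1-\delta/3})$.

Starting from $F$, remove such a cut and recurse on the components, stopping at
sets with at most $b$ members. Pay for cutting a set of size $s$ by charging
$O(s^{-\delta/3})$ to each of its members. The sets that charge a fixed polygon
have sizes larger than $b$, and these sizes drop by a factor of at least $3/2$
at each step. Its total charge is thus $O(b^{-\delta/3})$, which is at most
$\eps$ for a suitable $b=O(\eps^{-3/\delta})$.
\end{proof}

\begin{theorem}
Let $\PP$ be a set of $m$ simple polygons with $n$ vertices in total, and let
$F$ be a largest feasible subset for a property satisfying
\textup{(A)--(D)}. A feasible subset of size at least $(1-\eps)|F|$ can be
computed in $2^{\poly(\log m,1/\eps)}+O(mn\log n)$ time.
\end{theorem}

\begin{proof}
Compute $G$, and list all connected feasible sets $B$ with $|B|\le b$, where $b$
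is as in Lemma~\ref{lem:pieces}. There are at most $(m+1)^b$ sets to examine,
and by (D) each takes $2^{b^{O(1)}}$ time. The union of the polygons of $B$ is a
region, to which we give weight $|B|$. The intersection graph of these regions
can be read off from $G$.

By (B), an independent set of these regions gives a feasible subset of $\PP$
whose size equals its weight. By (A) and Lemma~\ref{lem:pieces}, some
independent set has weight at least $(1-\eps)|F|$. So the second part of
Theorem~\ref{thm:main} finds a feasible set of size at least $(1-\eps)^2|F|$, in
$2^{O(\eps^{-2}b^5\log^5m)}$ time. Replace $\eps$ by $\eps/2$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

In this proof, the topology of the plane enters only through
Lemma~\ref{lem:paths}, and the triangulation used there is never computed. The
argument does not give polynomial running time, since each of the $O(\log m)$
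levels of the recursion guesses polylogarithmically many polygons.

The lemmas also answer a question about separators. Filtser et al.\
\cite{FKLL26} show that $m$-vertex graphs excluding a fixed induced minor have
balanced separators that are unions of $O(\sqrt{m\log m})$ stars. They record
the conjectured bound $O(\sqrt m)$ as open even for intersection graphs of
curves in the plane. That case follows from Lemma~\ref{lem:layers}. Thicken the
curves slightly into regions, and apply the lemma to a largest component, with
$k=\lceil\sqrt m\,\rceil$ and a smallest $k$-class. The resulting separator
consists of at most $\sqrt m$ single vertices and at most $2k+2$ closed
neighborhoods.

\end{document}
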